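\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bin}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathsf{TV}}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\nc}{\mathsf{NC^0}}
\newcommand{\ac}{\mathsf{AC^0}}
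\newcommand{\qnc}{\mathsf{QNC^0}}

\title{Quantum Advantage for Sampling with Noisy Shallow Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shallow quantum circuits provably outperform shallow classical circuits of bounded fan-in. For search problems, the advantage survives a constant rate of noise (Bravyi, Gosset, K\"onig, and Tomamichel, Nature Physics 2020). Without noise, it persists when the circuits have no input and only sample a fixed distribution (Bene Watts and Parham, Quantum 2026; Grier, Kane, Morris, Ostuni, and Wu, ITCS 2026).

We prove an unconditional advantage that needs no input and also survives noise. We construct constant-depth circuits on $n$ qubits whose output, under any local stochastic noise below a constant threshold, has total variation distance $1-\exp\{-n/\poly(\ell)\}$ from every distribution in which each bit depends on at most $\ell$ independent random inputs. The inputs may be unlimited in number and arbitrarily biased. In particular, classical samplers of bounded fan-in need depth $\Omega(\log n)$.
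\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Most evidence that quantum computers outperform classical ones rests on unproven conjectures. Shallow circuits are an exception. Bravyi, Gosset, and K\"onig \cite{BGK18} found a search problem that is solved by constant-depth quantum circuits ($\qnc$) but not by constant-depth classical circuits of bounded fan-in ($\nc$). The classical class has since been enlarged to $\ac$ \cite{BKST19} and to $\ac[p]$ \cite{CC26}. Starting with \cite{BGKT20}, these separations have also been made to tolerate a constant rate of noise in the quantum circuit \cite{CCK23,CKP26,CC26}.

In all of these results the circuit receives an input, and the difficulty is to answer every input correctly. Already \cite{BGK18} asked whether the input is needed. Can a $\qnc$ circuit, started in $\ket{0^n}$ and measured, produce a \emph{distribution} that no $\nc$ circuit produces from random bits? This does not follow from the search separations, since a sampler may choose a question and its answer together. For instance, the XORs of neighboring random bits around a cycle form a uniform string of even weight, although no $\nc$ circuit computes parity. Viola \cite{Vio12} began the systematic study of lower bounds in this setting.

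If the classical circuit is given only fair coins, then independent $1/3$-biased bits already separate the two models \cite{Vio23,KOW24}. That separation uses no entanglement and disappears once biased coins are allowed. Bene Watts and Parham \cite{BP26} gave a separation that permits biased coins but limits their number, with a depth lower bound of $\Omega(\log\log n)$. Grier, Kane, Morris, Ostuni, and Wu \cite{GKMOW26} then handled arbitrary product distributions. They obtained distance $1-\exp\{-\Omega(n)\}$ from every $\nc$ circuit, with a tower-type dependence on its locality. Hu and Gao \cite{HG26} recently proved a sampling lower bound against classical circuits whose light cones are geometrically bounded.

The analyses in \cite{BP26,GKMOW26} assume a noiseless quantum circuit, and they test a parity of many outputs, which noise quickly randomizes. Known fault tolerance methods do not repair this. They rely on a noiseless classical input bit that controls every physical gate of a logical gate, and a circuit without input has no such bit. Hardness results for noisy constant-depth sampling do exist, but they are conditional, and they either use classical feed-forward \cite{MGDM20,PLSMV23} or concern exact or multiplicative-error simulation \cite{FT16}. To our knowledge, the question of \cite{BGK18} has remained open in the presence of noise.

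\subsection{Our Results}\label{sec:results}

We answer the noisy question affirmatively. Call a distribution over $\bin^n$ \emph{$\ell$-local} if each of its bits is a function of at most $\ell$ out of any number of independent random inputs. Each input may have an arbitrary distribution on up to $2^\ell$ values.

Our noise model is local stochastic noise of rate $p$. Any given $j$ preparations, gates, and measurements are all faulty with probability at most $p^j$, and faulty operations behave arbitrarily. This covers independent depolarizing noise as well as correlated noise that is not of Pauli type.

\begin{theorem}[Consequence of Theorem~\ref{thm:scale}]\label{thm:main}
There are constants $p_0>0$ and $C\ge1$, and a polynomial-time uniform family of constant-depth quantum circuits $Q_n$ on $n$ qubits, with the following property. Let $\Qcal$ be the distribution obtained by running $Q_n$ on $\ket{0^n}$, under any local stochastic noise of rate $p_0$, and measuring all qubits. Then for every $2\le\ell\le n^{1/C}$ and every $\ell$-local distribution $\Pcal$,
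\[
\tv{\Pcal-\Qcal}\ge1-\exp\{-n/\ell^{C}\}.
\]
\end{theorem}

The circuits use Hadamard, CNOT, Toffoli, and controlled-phase gates, as in \cite{GKMOW26}. They have no intermediate measurement, feed-forward, postselection, or classical postprocessing. The classical sampler is noiseless and may be chosen with full knowledge of the noise.

\begin{corollary}\label{cor:depth}
For large $n$, every classical circuit of fan-in two and depth at most $\log(n)/(2C)$, fed with independent bits of arbitrary biases, has output at distance at least $1-\exp\{-\sqrt n\}$ from $\Qcal$.
\end{corollary}

Both ends of the trade-off in Theorem~\ref{thm:main} have the right form. For constant $\ell$ the exponent is linear in $n$, and every distribution is within $1-2^{-n}$ of a point mass. At the other end the locality bound is polynomial in $n$, and every distribution is $n$-local. The polynomial dependence on $\ell$ improves on \cite{BP26,GKMOW26} even in the absence of noise.

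\subsection{Future Directions}\label{sec:future}

Unlike the circuits of \cite{BGKT20,GKMOW26}, ours are not geometrically local, since they are wired along a hypergraph of large girth. We do not know whether Theorem~\ref{thm:main} holds on a two- or three-dimensional grid. We have also made no attempt to optimize constants, and our depth and threshold are far from practical.

A second question is whether noisy $\qnc$ circuits have a sampling advantage over $\ac$. In one dimension, with independent depolarizing noise, they can be simulated in $\ac$ up to constant error \cite{KT26}. Our test does not address this question, because a circuit of unbounded fan-in can count the few active switches in each of our games.

\paragraph*{Paper Organization.}
Section~\ref{sec:overview} explains the ideas of the proof. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:lemmas} collects lemmas on noise, hypergraphs, and codes. The classical lower bound is in Section~\ref{sec:lower}, and the quantum circuit is in Section~\ref{sec:upper}. The appendices contain the deferred proofs.

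\section{Proof Overview}\label{sec:overview}

Our basic quantum task is Mermin's game \cite{Mer90}, also known as parity halving \cite{BKST19}. Each player has a switch and outputs a bit. Whenever an even number $q$ of switches are on, the bits must sum to $q/2$ modulo $2$. Players who share a cat state always win, by measuring $X$ when their switch is off and $Y$ when it is on. Classical players cannot always win once three of them have switches that they see alone. As in \cite{GKMOW26}, our circuit chooses the switches at random and reports them.

\paragraph*{Reliable Switches Are Rarely On.}
To protect the game from noise, we encode each player's qubit into $k$ qubits by a code of distance $\Omega(k)$. A switch must then set $k$ measurement bases, and a constant-depth circuit cannot copy a bit $k$ times. We therefore give each of the $k$ qubits its own independent control bit, equal to $1$ with a small constant probability. A switch is \emph{off} if nearly all its controls are $0$, \emph{on} if nearly all are $1$, and \emph{gray} otherwise. Games with a gray switch are not checked.

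Put $L=2^k$ and let each game have $L$ players. Most games then have no gray switch. A switch is on with probability at least $\delta=1/\poly(L)$, while noise spoils it with probability $L^{-A}$. Here $A$ can be made as large as we wish by lowering the constant noise rate. Games with several switches on are thus rare, but games spoiled by noise are much rarer.

\paragraph*{Sharing Switches Between Games.}
A single such game is easy to sample, since a few shared random bits can list the switches that are not off. We therefore play one game at each vertex of an $r$-uniform hypergraph of large girth, with one switch per edge. The constant $r$ is large, so that $L^{-r/4}\ll\delta$.

\paragraph*{Samplers Without Popular Inputs.}
Suppose first that no input of the classical sampler affects too many games. Fix a game $v$ in which all switches are off. If three switches could be turned on by resampling inputs with disjoint effects, then the sampler would lose at $v$ noticeably often. Consequently, the sampler implicitly keeps a short list of candidates at $v$, and a switch is rarely on unless it is listed. A typical switch is listed with probability at most $L^{-1/4}$.

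A switch has to be listed in all $r$ of its games. We would like these $r$ events to be independent, but the games share inputs. This is where we use the girth. The games affected by one input span a very sparse subhypergraph. Hence, for each edge, we can let one of its games keep each shared input and have the others resample it, while asking each game to resample that input for only a few edges. The $r$ events then become exactly independent. It follows that a typical switch is the only one on in its games with probability much less than $\delta$, which distinguishes the sampler from the quantum circuit.

\paragraph*{Popular Inputs.}
For a general sampler we condition on the few inputs that affect many games, following Viola \cite{Vio12,Vio20}. Each conditioning comes with its own test. We combine the tests by a union bound that is paid only on the side of the target distribution, as in \cite[Lemma 4.3]{KOW24}. Resampling the inputs behind non-interacting neighborhoods of outputs is also a technique of \cite{KOW24,GKMOW26}.

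\paragraph*{Preparing the States.}
It remains to prepare the encoded cat states in constant depth, up to a Pauli operator that can be computed from the noisy output. Here we use known tools: single-shot preparation of surface code states \cite{RBH05,BGKT20,BL24} and single-shot transfer of an encoded qubit to a bare one \cite{LMGH15,CK22}. As in \cite{BGKT20}, all decoding is done by the test and none by the circuit. We include proofs, because we need each decoded bit to depend on few outputs and we allow faults that are not Pauli operators.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, $|x|$ for Hamming weight, and $\one$ for the all-ones vector. We identify a binary vector with its support. Logarithms have base $2$, and $O(\cdot)$ hides absolute constants only.

\paragraph*{Parameters.}
Fix the constants $t=3000$ and $r=4(t+1)$. Throughout, $k$ is an odd integer that is at least a sufficiently large absolute constant $k_0$, and
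\[
L=2^k,\quad \theta=\frac k{1000},\quad \delta=L^{-t},\quad \beta=L^{-t-1},\quad \kappa=L^{-3t-8},\quad \Delta=L^{2t+5},\quad \tau=L^{1/10}.
\]

\paragraph*{Circuits and Noise.}
A quantum circuit prepares $\ket{0^n}$, applies layers of gates on disjoint qubits, and measures every qubit in the computational basis. The controlled-phase gate is $\mathrm{diag}(1,1,1,\mathrm i)$. The \emph{locations} of a circuit are its preparations, gates, and measurements, where an idle qubit counts as an identity gate.

A random set $F$ is \emph{$p$-local stochastic} if $\Pr[J\subseteq F]\le p^{|J|}$ for every fixed set $J$. In a run with noise of rate $p$, a $p$-local stochastic set $F$ of locations is drawn. The operations in $F$ are then replaced by arbitrary operations on the same qubits, which may depend on $F$ and interact with a common environment. We will reduce this model to a purely classical one.

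\begin{definition}[Corruption]\label{def:corruption}
A \emph{$p$-corruption} of a random string $o$ is a random string $\tilde o$, jointly distributed with $o$, such that the set of \emph{flipped} positions $\{i: o_i\ne\tilde o_i\}$ is $p$-local stochastic. This set need not be independent of $o$.
\end{definition}

Given the rate $p$, we call a random set \emph{dilute} if it is $p'$-local stochastic, where $p'$ depends only on $p$ and absolute constants and tends to $0$ with $p$. In particular, $p'$ does not depend on $k$ or $n$.

\paragraph*{Hypergraphs and Labelings.}
An $r$-uniform hypergraph $G=(V,E)$ is \emph{admissible} if its maximum degree is at most $L$, it has $|E|\ge L|V|/(2r)$ edges, and it is sparse in the following sense:
\begin{equation}\label{eq:sparse}
\begin{gathered}
\text{every nonempty $S\subseteq V$ with $|S|\le\Delta$ has a vertex that lies in}\\
\text{at most $\tau$ edges containing another vertex of $S$.}
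\end{gathered}
\end{equation}

\begin{definition}[Labeling]\label{def:labeling}
A \emph{labeling} of $G$ gives each edge a status, which is \emph{off}, \emph{on}, or \emph{gray}, and gives each pair $(v,e)$ with $v\in e$ a bit $b(v,e)$. The \emph{label} of $(v,e)$ consists of the status of $e$ and the bit $b(v,e)$.
\begin{itemize}
\item A vertex $v$ is \emph{violated} if no edge at $v$ is gray, the number $q$ of edges at $v$ that are on is even, and $\sum_{e\ni v}b(v,e)\not\equiv q/2\pmod2$.
\item An edge is \emph{isolated} if it is on and every other edge that meets it is off.
\end{itemize}
\end{definition}

\paragraph*{Standard Inequalities.}
We use Mantel's theorem that a triangle-free graph on $z$ vertices has at most $z^2/4$ edges, and the following facts.

\begin{fact}[McDiarmid's Inequality \cite{McD89}]\label{fct:mcd}
Let $Y$ be a function of independent random variables, and suppose that changing the $i$-th variable changes $Y$ by at most $c_i$. For $\lambda\ge0$, each of the events $Y\ge\mathbb E[Y]+\lambda$ and $Y\le\mathbb E[Y]-\lambda$ has probability at most $\exp\{-2\lambda^2/\sum_ic_i^2\}$.
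\end{fact}

\begin{fact}\label{fct:size}
A $p$-local stochastic subset of an $N$-element set has size at least $m$ with probability at most $\binom Nmp^m\le(3Np/m)^m$.
\end{fact}

\begin{fact}\label{fct:animals}
In a graph of maximum degree at most $K$, at most $K^{2h}$ connected vertex sets of size $h$ contain a given vertex.
\end{fact}

\section{Useful Lemmas}\label{sec:lemmas}

\subsection{Local Stochastic Sets}\label{sec:ls}

All of our error analysis goes through the next lemma, which is a form of the usual cluster counting argument (see, e.g., \cite{Got14}).

\begin{lemma}\label{lem:shadow}
Let $K\ge1$ and $p\le(4K)^{-4}$, and let $F\subseteq\Lambda$ be $p$-local stochastic. Let $\Scal$ be a family of nonempty subsets of $\Lambda$, where each $S\in\Scal$ is assigned a \emph{shadow}, a subset of $\Lambda'$ of size at most $K|S|$. Assume
\begin{itemize}
\item for every $h$, each element of $\Lambda'$ is in the shadow of at most $K^h$ members of size $h$, and
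\item the random set $R\subseteq\Lambda'$ is always covered by the shadows of some pairwise disjoint members $S$, each satisfying $|S\cap F|\ge|S|/2$.
\end{itemize}
Then $R$ is $2p^{1/(4K)}$-local stochastic.
\end{lemma}
\begin{proof}
Suppose $J\subseteq R$, and take a minimal subcollection $S_1,\ldots,S_m$ whose shadows cover $J$. Its total size $h$ is at least $|J|/K$, and at least half of its union lies in $F$. For a fixed disjoint collection of total size $h\ge|J|/K$, the latter event has probability at most
\[
2^hp^{h/2}\le p^{|J|/(4K)}\prod_{i\in[m]}(2p^{1/4})^{|S_i|}.
\]
By minimality, each shadow contains an element of $J$ that the others miss. So the collection can be specified by choosing, for each $j\in J$, either nothing or a member whose shadow contains $j$. Therefore
\[
\Pr[J\subseteq R]\le p^{|J|/(4K)}\Big(1+\sum_{h\ge1}(2Kp^{1/4})^h\Big)^{|J|}\le\big(2p^{1/(4K)}\big)^{|J|}.\qedhere
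\]
\end{proof}

\begin{corollary}\label{cor:dilute}
A union of $O(1)$ dilute sets is dilute. So is the neighborhood of a dilute set in a fixed bipartite graph of maximum degree $O(1)$.
\end{corollary}
\begin{proof}
If $J\subseteq F_1\cup F_2$, then $J$ splits into a subset of $F_1$ and a subset of $F_2$, one of which has size at least $|J|/2$. Thus a union of two $p$-local stochastic sets is $2\sqrt p$-local stochastic. The second statement is Lemma~\ref{lem:shadow} with $\Scal$ consisting of singletons.
\end{proof}

\begin{lemma}\label{lem:noise}
The output of a depth-$O(1)$ circuit under noise of rate $p$ is distributed as a $p'$-corruption of its noiseless output, where $p'$ is independent of the number of qubits and tends to $0$ with $p$.
\end{lemma}
\begin{proof}
Condition on the set $F$ of faulty locations, and consider the outputs outside its forward light cone. Their backward light cone contains no fault, so their joint distribution is the noiseless one. We can thus extend them to a sample $o$ of the noiseless output. The noisy output differs from $o$ only inside the forward light cone of $F$, which is dilute by Corollary~\ref{cor:dilute}.
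\end{proof}

A homogeneous linear system over $\F$ is \emph{bounded} if each equation has $O(1)$ unknowns and each unknown is in $O(1)$ equations. Two unknowns are \emph{adjacent} if they share an equation. We always decode by taking a nearest solution, with ties broken by a fixed rule.

\begin{fact}\label{fct:clusters}
Let $o$ be a solution of a homogeneous linear system, let $\tilde o$ be any string, and let $\hat o$ be a solution nearest to $\tilde o$. Call the connected components of $o+\hat o$ \emph{clusters}. Then each cluster is a solution, and $o$ and $\tilde o$ differ in at least half of its positions.
\end{fact}
\begin{proof}
Each equation meets at most one cluster, which gives the first statement. If the second failed for a cluster $S$, then the solution $\hat o+S$ would be nearer to $\tilde o$ than $\hat o$ is.
\end{proof}

\subsection{Sparse Hypergraphs}\label{sec:hypergraphs}

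Admissible hypergraphs can be built greedily. The proof is in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:hypergraph}
There is an absolute constant $C_0$ such that, whenever $|V|\ge L^{C_0}$, an admissible hypergraph on $V$ can be constructed in time $\poly(|V|)$.
\end{lemma}

\subsection{Encoded Parity Halving}\label{sec:game}

We use a Gilbert--Varshamov bound for self-orthogonal codes, as in \cite{CS96}. Appendix~\ref{app:lemmas} gives a constructive proof.

\begin{lemma}\label{lem:code}
In time $2^{O(k)}$ one can construct a linear code $\Ccal\subseteq\F^k$ such that $\Ccal\subseteq\Ccal^\perp$ and every word of odd weight in $\Ccal^\perp$ has weight greater than $k/100$.
\end{lemma}

Let $\mathsf{par}(w)$ be the parity of the weight of a word of $\Ccal^\perp$ nearest to $w$. By Lemma~\ref{lem:code},
\begin{equation}\label{eq:par}
\mathsf{par}(w)\equiv|c|\pmod 2\qquad\text{whenever $c\in\Ccal^\perp$ and $|w+c|\le5\theta$.}
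\end{equation}
Since $\Ccal$ is self-orthogonal, its words have even weight and $c\mapsto|c|/2\bmod2$ is linear on $\Ccal$. Fix $\omega\in\F^k$ with $\omega\cdot c=|c|/2\bmod2$ for all $c\in\Ccal$. The encoded cat state on $m$ \emph{registers} of $k$ qubits is
\[
\ket{\Psi_m}\ \propto\ \sum_{u\in\F}\Big(\sum_{c\in\Ccal}\ket{u\one+c}\Big)^{\otimes m}.
\]
To measure a qubit in \emph{basis $0$} is to measure $X$, and to measure it in \emph{basis $1$} is to measure $-Y$. Thus a controlled-phase gate with control value $a$, followed by a Hadamard gate and a computational basis measurement, measures its target in basis $a$.

\begin{lemma}\label{lem:game}
Measure all qubits in the $e$-th register of $\ket{\Psi_m}$ in basis $s_e\in\bin$, where $q=\sum_es_e$ is even. Then every possible outcome $(w_e)_e$ satisfies $w_e+s_e\omega\in\Ccal^\perp$ for all $e$, and $\sum_e|w_e+s_e\omega|\equiv q/2\pmod2$.
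\end{lemma}
\begin{proof}
For even $j$ we have $(-Y)^{\otimes j}=(-1)^{j/2}X^{\otimes j}Z^{\otimes j}$. For $c\in\Ccal$, the operators $X^c$ and $Z^c$ on any one register stabilize $\ket{\Psi_m}$. Hence $w_e\cdot c\equiv s_e|c|/2$, which is the first statement. The state is also stabilized by $X$ on all qubits, and by $Z$ on all qubits of any even number of registers. Hence $\sum_e|w_e|\equiv kq/2\equiv q/2$, as $k$ is odd. Adding $\omega$ to an even number of registers does not change this parity.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove the separation for one value of $k$ and deduce Theorem~\ref{thm:main}. The circuit $Q_G$ and the constant $p_1$ in the statement are provided by Proposition~\ref{prop:circuit} below.

\begin{theorem}\label{thm:scale}
Let $G=(V,E)$ be admissible, and let $\Qcal$ be the distribution of any $p_1$-corruption of the output of $Q_G$. If $\Pcal$ is $\ell$-local and $\ell\le L^{1/20}$, then
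\[
\tv{\Pcal-\Qcal}\ge1-4\exp\big\{-|V|/L^{8t+25}\big\}.
\]
\end{theorem}

The proof uses two propositions. The first records everything we need about the quantum circuit, and it is proved in Section~\ref{sec:upper}.

\begin{proposition}\label{prop:circuit}
There is an absolute constant $p_1>0$ such that for every admissible $G$ there are a circuit $Q_G$ and a map $\dec$ from output strings to labelings of $G$ with the following properties.
\begin{enumerate}
\item $Q_G$ has depth $O(1)$ and $O(k^6|E|)$ qubits, and it can be constructed in time $\poly(|V|,L)$. Each label produced by $\dec$ depends on $O(k^6)$ output bits.
\item The noiseless output $o$ contains strings $a_e\in\bin^k$ for $e\in E$. All their bits are independent and equal $1$ with probability $2^{-t}$. Call $e$ \emph{full} if $a_e=\one$, and \emph{loud} if $|a_e|>\theta$.
\item For every $p_1$-corruption $\tilde o$ of $o$, there is an $L^{-3t-10}$-local stochastic set of \emph{spoiled} edges such that the following holds in $\dec(\tilde o)$. An unspoiled edge is on if it is full, and off if it is not loud. A vertex that lies in no spoiled edge is not violated.
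\end{enumerate}
\end{proposition}

The second proposition concerns classical samplers without popular inputs.

\begin{definition}[Spread Sampler]\label{def:spread}
Consider a map from independent random inputs to labelings of $G$, in which the label of $(v,e)$ is determined by the inputs in a set $I(v,e)$. Write $I(v)=\bigcup_{e\ni v}I(v,e)$ and $S_i=\{v:i\in I(v)\}$. The map is a \emph{spread sampler} if $|I(v,e)|\le\tau$ for all $(v,e)$ and $|S_i|\le\Delta$ for all $i$.
\end{definition}

\begin{proposition}\label{prop:spread}
Suppose that a spread sampler for an admissible $G$ has, in expectation, at most $2\kappa|V|$ violated vertices and at most $2|V|$ edges that are not off. Then at least half of the edges are each isolated with probability at most $\delta/10$.
\end{proposition}

We first complete the proofs of the theorems, and then prove Proposition~\ref{prop:spread}.

\subsection{General Samplers}\label{sec:general}

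\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Compose the sampler of $\Pcal$ with $\dec$. Each label then depends on at most $O(k^6)\cdot\ell\le\tau$ inputs, so $\sum_i|S_i|\le L\tau|V|$. Call input $i$ \emph{popular} if $|S_i|>\Delta$. The number of assignments $\rho$ to the popular inputs is at most
\begin{equation}\label{eq:assignments}
2^{\ell L\tau|V|/\Delta}\le2^{|V|/L^{2t+3}},
\end{equation}
and fixing any $\rho$ leaves a spread sampler. We say that $\rho$ is \textsf{Type-1} if this sampler fails the hypothesis of Proposition~\ref{prop:spread}, and \textsf{Type-2} otherwise. For $\rho$ of \textsf{Type-2}, let $B_\rho$ be the set of edges given by the proposition. Note that $|B_\rho|\ge|E|/2\ge L|V|/(4r)$.

Let $\Ecal$ be the event that the decoded labeling has
\begin{itemize}
\item at most $\kappa|V|$ violated vertices,
\item at most $|V|$ edges that are not off, and
\item at least $\delta|B_\rho|/3$ isolated edges in $B_\rho$, for every $\rho$ of \textsf{Type-2}.
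\end{itemize}

\emph{The classical sampler fails the test.} Fix $\rho$. If $\rho$ is \textsf{Type-1}, then $\Ecal$ forces one of the first two counts to fall at least $\kappa|V|$ below its mean. If $\rho$ is \textsf{Type-2}, then $\Ecal$ forces the number of isolated edges in $B_\rho$ to exceed its mean by at least $\delta|B_\rho|/5\ge\kappa|V|$. Changing input $i$ affects only the labels at vertices of $S_i$, so it changes each count by at most $L|S_i|$. Over the inputs that are not popular,
\[
\sum_i(L|S_i|)^2\le L^2\Delta\cdot L\tau|V|\le L^{2t+9}|V|.
\]
Applying Fact~\ref{fct:mcd} and averaging over $\rho$ gives $\Pcal(\Ecal)\le\exp\{-2|V|/L^{8t+25}\}$.

\emph{The noisy circuit passes the test.} An edge is full with probability $2^{-tk}=\delta$, and loud with probability at most $2^k2^{-t\theta}=L^{-2}$. Call an edge \emph{lone} if it is full and no other edge that meets it is loud. Each edge is lone with probability at least $\delta(1-rL\cdot L^{-2})\ge0.9\delta$. We bound three bad events, using $|E|\le L|V|/r$.
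\begin{enumerate}
\item More than $\kappa|V|/r$ edges are spoiled. By Fact~\ref{fct:size}, this has probability at most $(3/L)^{\kappa|V|/r}$.
\item More than $|V|/2$ edges are loud. By Fact~\ref{fct:size}, this has probability at most $L^{-|V|/2}$.
\item Some $B_\rho$ contains fewer than $\delta|B_\rho|/2$ lone edges. Changing one string $a_e$ changes the number of lone edges in $B_\rho$ by at most $rL$. So for fixed $\rho$, Fact~\ref{fct:mcd} bounds the probability by
\[
\exp\left\{-\frac{2(0.2\,\delta|E|)^2}{|E|(rL)^2}\right\}\le\exp\big\{-2|V|/L^{2t+2}\big\}.
\]
By \eqref{eq:assignments}, the union over $\rho$ has probability at most $\exp\{-|V|/L^{2t+2}\}$.
\end{enumerate}
Suppose that none of these occurs. By Proposition~\ref{prop:circuit}, at most $\kappa|V|$ vertices are violated. An edge that is not off is loud or spoiled, so there are at most $|V|$ such edges. A lone edge is isolated unless it meets a spoiled edge, and at most $L\kappa|V|\le\delta|B_\rho|/6$ edges do so. Thus $\Ecal$ holds.

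Each of the four error probabilities above is at most $\exp\{-|V|/L^{8t+25}\}$, and the theorem follows from $\tv{\Pcal-\Qcal}\ge\Qcal(\Ecal)-\Pcal(\Ecal)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C_1=\max\{C_0+4,8t+30\}$. For every odd $k\ge k_0$ with $L^{C_1}\le n$, use Lemma~\ref{lem:hypergraph} to construct an admissible $G$ with $|V|=\lfloor n/L^3\rfloor$. The circuit $Q_G$ has $O(k^6L|V|)\le n/2^k$ qubits. Let $Q_n$ consist of all these circuits side by side, padded with idle qubits. By Lemma~\ref{lem:noise}, there is a constant $p_0>0$ such that its output under noise of rate $p_0$ is a $p_1$-corruption of its noiseless output.

Given $\ell\ge2$, take the least odd $k\ge k_0$ with $L\ge\ell^{20}$. Then $L\le\ell^{k_0+22}$. Set $C=C_1(k_0+22)$, so that $L^{C_1}\le\ell^C\le n$ and this $k$ is used in $Q_n$. Projecting to the outputs of the corresponding $Q_G$ preserves both $\ell$-locality and being a $p_1$-corruption, and it cannot increase distance. By Theorem~\ref{thm:scale},
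\[
1-\tv{\Pcal-\Qcal}\le4\exp\left\{-\frac{L^2}2\cdot\frac n{L^{C_1}}\right\}\le\exp\left\{-\frac n{L^{C_1}}\right\}\le\exp\left\{-\frac n{\ell^C}\right\}.\qedhere
\]
\end{proof}

Corollary~\ref{cor:depth} follows by taking $\ell=\lfloor n^{1/(2C)}\rfloor$.

\subsection{Spread Samplers}\label{sec:spread}

We now prove Proposition~\ref{prop:spread}. Let $x$ denote the random input of the sampler. To \emph{resample} a set of inputs is to replace them by independent copies.

We first decide which inputs a vertex resamples on behalf of an edge. For each input $i$, apply \eqref{eq:sparse} repeatedly to order $S_i$ so that each vertex lies in at most $\tau$ edges that contain a later vertex of $S_i$. For $v\in e$, define
\[
J(v,e)=\{i\in I(v): e\text{ contains a vertex that comes after $v$ in the order on }S_i\}.
\]
These sets have two properties.
\begin{itemize}
\item[(J1)] For fixed $v$ and $i$, at most $\tau$ edges $e\ni v$ have $i\in J(v,e)$.
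\item[(J2)] For fixed $e$, the sets $I(v)\setminus J(v,e)$ for $v\in e$ are pairwise disjoint.
\end{itemize}
The first holds by the choice of order. For the second, if $i\in I(u)\cap I(v)$ and $u$ comes before $v$ in $S_i$, then $i\in J(u,e)$.

Let $e$ and $f$ be edges at a vertex $v$. We say that $e$ \emph{reaches} $f$ at $v$ if $e=f$ or $J(v,e)\cap I(v,f)\ne\emptyset$. Resampling $J(v,e)$ can change the label of $(v,f)$ only if $e$ reaches $f$. By (J1), each $f$ is reached at $v$ by at most
\[
M:=\tau^2+1\le2L^{0.2}
\]
edges. Two edges \emph{conflict} at $v$ if they reach a common edge. At most $LM^2$ ordered pairs conflict at $v$, counting each edge with itself. If $e$ and $e'$ do not conflict, then $J(v,e)$ and $J(v,e')$ are disjoint, since every input in $I(v)$ belongs to some $I(v,f)$.

\begin{definition}[Switchable and Listed Edges]\label{def:listed}
An edge $e\ni v$ is \emph{switchable} at $(v,x)$ if all edges at $v$ are off under $x$, and with probability at least $\beta$, resampling $J(v,e)$ turns $e$ on and leaves all other edges at $v$ off. It is \emph{listed} at $(v,x)$ if it is switchable, or if it reaches at $v$ an edge that is not off under $x$. Let $\pi(v,e)$ be the probability that $e$ is listed at $(v,x)$.
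\end{definition}

Whether $e$ is listed at $(v,x)$ depends only on the inputs in $I(v)$. We first show that few edges are listed.

\begin{claim}\label{clm:few}
$\sum_{e\in E}\sum_{v\in e}\pi(v,e)\le4L^{0.7}|V|$.
\end{claim}
\begin{proof}
Fix $v$, and let $\nu_v$ be the probability that $v$ is violated. Let $e_1,e_2,e_3$ be edges at $v$, no two of which conflict. We show that
\begin{equation}\label{eq:triple}
\Pr[e_1,e_2,e_3\text{ are all switchable at }(v,x)]\le4\nu_v/\beta^3.
\end{equation}
Let $x'$ be an independent copy of $x$. For $A\subseteq[3]$, let $x^A$ agree with $x'$ on $\bigcup_{j\in A}J(v,e_j)$ and with $x$ elsewhere. Each $x^A$ has the distribution of $x$. An edge $f\ni v$ is reached by at most one $e_j$. The label of $(v,f)$ under $x^A$ is therefore its label under $x^{\{j\}}$ if $f$ is reached by some $e_j$ with $j\in A$, and its label under $x$ otherwise. Each $j$ lies in exactly two of the four sets
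\[
A=\emptyset,\quad\{1,2\},\quad\{1,3\},\quad\{2,3\},
\]
so the four corresponding values of $\sum_{f\ni v}b(v,f)$ have an even sum.

Suppose that all three edges are switchable at $(v,x)$. The sets $J(v,e_j)$ are disjoint. Hence with probability at least $\beta^3$ over $x'$, for all three $j$, the input $x^{\{j\}}$ makes $e_j$ on and every other edge at $v$ off. In that case $x^A$ makes the edges $e_j$ with $j\in A$ on and every other edge at $v$ off. The parities required for the four sets above are then $0,1,1,1$, which have an odd sum. So $v$ is violated under one of the four inputs $x^A$, and \eqref{eq:triple} follows.

Now let $z$ be the number of switchable edges at $(v,x)$. If every three of them include a conflicting pair, then by Mantel's theorem at least $z^2/2$ ordered pairs conflict, so $z\le M\sqrt{2L}\le3L^{0.7}$. In any case $z\le L$. By \eqref{eq:triple} and a union bound over at most $L^3$ triples,
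\[
\mathbb E[z]\le3L^{0.7}+4L^4\nu_v/\beta^3.
\]
Finally, each edge that is not off causes at most $M$ edges to be listed at each of its $r$ vertices. Summing over $v$ and using both hypotheses of the proposition,
\[
\sum_{e\in E}\sum_{v\in e}\pi(v,e)\le\left(3L^{0.7}+8L^4\kappa/\beta^3+2rM\right)|V|\le4L^{0.7}|V|,
\]
because $L^4\kappa/\beta^3=1/L$.
\end{proof}

Next we show that an isolated edge must essentially be listed $r$ times independently.

\begin{claim}\label{clm:product}
Every edge $e$ is isolated with probability at most $r\beta+\prod_{v\in e}\pi(v,e)$.
\end{claim}
\begin{proof}
For each $v\in e$, obtain $x^{(v)}$ from $x$ by resampling $J(v,e)$, with fresh randomness for each $v$. By (J2), the restrictions of $x^{(v)}$ to $I(v)$ are mutually independent. Hence $e$ is listed at $(v,x^{(v)})$ for all $v\in e$ with probability exactly $\prod_{v\in e}\pi(v,e)$.

Fix $v\in e$, and suppose that $e$ is isolated under $x$ but not listed at $(v,x^{(v)})$. The edges that $e$ reaches at $v$, including $e$ itself, are then off under $x^{(v)}$. The other edges at $v$ keep the status they have under $x$, so they are off too. Thus all edges at $v$ are off under $x^{(v)}$, and yet $e$ is not switchable there.

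Conditioned on any such value of $x^{(v)}$, the input $x$ is distributed as the result of resampling $J(v,e)$ in $x^{(v)}$. By Definition~\ref{def:listed}, it makes $e$ isolated with probability less than $\beta$. A union bound over $v\in e$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Since $|E|\ge L|V|/(2r)$, Claim~\ref{clm:few} and Markov's inequality show that at least half of the edges satisfy
\[
\sum_{v\in e}\pi(v,e)\le16rL^{-0.3}\le L^{-1/4}.
\]
By Claim~\ref{clm:product}, each of them is isolated with probability at most $r\beta+L^{-r/4}=(r+1)\beta\le\delta/10$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

In this section we prove Proposition~\ref{prop:circuit}. We first prepare $\ket{\Psi_m}$ without noise, and then encode that preparation in the surface code. Nonzero scalars in front of states are ignored. Although every measurement takes place at the end of the circuit, we may analyze it as happening right after the last gate on its qubit.

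\subsection{Parity Networks}\label{sec:networks}

A \emph{parity network} is a matrix $A$ over $\F$ with $O(1)$ ones in every row and column. Its columns are called \emph{variables}, and some of them are designated as \emph{ports}. The associated circuit has a qubit $\ket+$ for each variable and a qubit $\ket0$ for each row. It applies a CNOT from variable to row for each nonzero entry, which takes depth $O(1)$. It then measures the rows in the $Z$ basis, with outcome $s$, and the variables other than the ports in the $X$ basis, with outcome $y$. This leaves the ports in the state
\begin{equation}\label{eq:network}
\sum_{x:\,Ax=s}(-1)^{y\cdot x_{\mathrm{rest}}}\ket{x_{\mathrm{ports}}}.
\end{equation}
The next lemma is an encoded version of the ``poor man's cat state'' of \cite{BKST19}.

\begin{lemma}\label{lem:cat}
For $1\le m\le L$ there is a parity network that leaves its $mk$ ports in the state $P\ket{\Psi_m}$, for a Pauli operator $P$. The restriction of $P$ to each register is a function of $O(k^2)$ outcomes. The variables and rows can be split into $m$ groups of size $O(k^2)$, each containing one register of ports.
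\end{lemma}
\begin{proof}
We describe a straight-line program over $\F$. It has one free variable $u$, which it copies down a binary tree of depth at most $k$ with $m$ leaves. At leaf $e$ it has $\dim\Ccal$ further free variables, which specify a word $c_e\in\Ccal$. It computes the $k$ ports $u\one+c_e$ there, using $O(k^2)$ copy and XOR steps in which each variable is read at most twice. Each step defines a new variable, and the corresponding row of $A$ is the sum of that variable and its arguments. The group of $e$ consists of the part of the program at leaf $e$, together with at most two nodes of the tree and their rows.

The kernel of $A$ is the set of executions of the program. Let $z$ be the solution of $Az=s$ whose free variables are zero. Its restriction to register $e$ depends only on the rows at leaf $e$ and on the path from the root to that leaf.

Substitute $x=z+x'$ in \eqref{eq:network}, with $x'\in\ker A$. Since $\one\notin\Ccal$, the word $u\one+c_e$ determines $u$ and $c_e$. So each coordinate of $x'$ in the group of $e$ is a linear function of the ports of $x'$ in register $e$. Hence $y\cdot x'_{\mathrm{rest}}=\zeta\cdot x'_{\mathrm{ports}}$, where the restriction of $\zeta$ to register $e$ depends only on the outcomes in its group. The state is $X^{z_{\mathrm{ports}}}Z^\zeta\ket{\Psi_m}$.
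\end{proof}

\subsection{Surface Code Gadgets}\label{sec:gadgets}

We use the planar surface code of distance $k$ \cite{BK98}. It encodes one qubit in a \emph{block} of $N=k^2+(k-1)^2$ qubits, and Appendix~\ref{app:gadgets} recalls its layout. Its check matrices $H_X$ and $H_Z$ have full row rank and at most four ones per row and column, and $H_ZH_X^\top=0$. The encoded states $\ket{\bar+}$ and $\ket{\bar0}$ are the uniform superpositions over $\ker H_Z$ and over the row space of $H_X$. Every vector of weight less than $k$ in the kernel of one check matrix lies in the row space of the other.

Applying CNOT qubit by qubit between two blocks implements a logical CNOT. Measuring a whole block in the $Z$ basis (resp., $X$ basis) gives a vector in $\ker H_Z$ (resp., $\ker H_X$). The logical outcome is a linear function of this vector, and it vanishes on kernel vectors of weight less than $k$.

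We need two gadgets, both proved in Appendix~\ref{app:gadgets}. The first is a version of single-shot state preparation \cite{RBH05,BGKT20,BL24}.

\begin{lemma}[Preparation]\label{lem:prep}
For $\phi\in\{0,+\}$ there is a depth-$O(1)$ circuit that outputs one block and measures $O(k^4)$ other qubits, together with a rule that computes a Pauli operator $P$ on the block from the reported outcomes. Suppose that any number of these circuits are run, and that the reported outcomes differ from the true ones on a dilute set. Then, given the true outcomes, each block is in the state $PR\ket{\bar\phi}$ for a Pauli operator $R$, and the union of the supports of these operators $R$ is dilute.
\end{lemma}

The second gadget moves an encoded qubit onto one physical qubit \cite{LMGH15,CK22}.

\begin{lemma}[Release]\label{lem:release}
One can choose a \emph{corner} qubit of the block, a basis $X$ or $Z$ for each other qubit, a bounded linear system on their outcomes, and linear functions $\xi,\zeta$ of their outcomes, so that the following holds.
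\begin{enumerate}
\item Measuring a code state in these bases gives a solution $w$ of the system. It transfers the logical qubit to the corner, up to the operator $X^{\xi(w)}Z^{\zeta(w)}$.
\item For each $h$ there is a set of $O(h)$ positions that meets every connected solution $S$ of size $h$ with $(\xi(S),\zeta(S))\ne(0,0)$.
\end{enumerate}
\end{lemma}

\subsection{The Circuit}\label{sec:circuit}

\begin{proof}[Proof of Proposition~\ref{prop:circuit}]
For each vertex $v$ of positive degree $m$, take the network of Lemma~\ref{lem:cat}, with one register and one group for each edge $e\ni v$. We index its ports by triples $(v,e,j)$ with $j\in[k]$. The circuit $Q_G$ does the following.
\begin{enumerate}
\item Using Lemma~\ref{lem:prep}, prepare a block $\ket{\bar+}$ for each variable and a block $\ket{\bar0}$ for each row.
\item Apply the CNOT gates of the networks between blocks, qubit by qubit.
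\item Measure the row blocks in the $Z$ basis, and the variable blocks other than the ports in the $X$ basis. Measure the port blocks as in Lemma~\ref{lem:release}.
\item For each $e\in E$ and $j\in[k]$, prepare $t$ qubits $\ket+$ and compute their AND into a control qubit $a_{e,j}$ by Toffoli gates. For each $v\in e$, measure the corner of port $(v,e,j)$ in basis $a_{e,j}$.
\end{enumerate}
The new qubits in the last step are measured in the computational basis and, once computed, are used only as controls. They therefore behave as classical bits, which gives the second property. The depth is $O(1)$ because $t$ and $r$ are constants, and there are $O(k^6|E|)$ qubits.

\emph{The decoder.} The map $\dec$ processes a reported string $\tilde o$ as follows.
\begin{enumerate}
\item Compute the operators $P$ of Lemma~\ref{lem:prep}, and conjugate their product through the CNOT gates. Call the result $P'$.
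\item In each block, flip the reported outcomes of step 3 whose observables anticommute with $P'$. Replace the result by a nearest solution of the block's linear system. Read off the logical outcome, or the pair $(\xi,\zeta)$ in the case of a port.
\item For each corner, multiply three Pauli operators: the restriction of $P'$, the operator from Lemma~\ref{lem:release}, and the restriction of the operator from Lemma~\ref{lem:cat}. Flip the corner's reported outcome if the product anticommutes with the observable given by the reported control $\tilde a_{e,j}$. This yields strings $\tilde w_{v,e}\in\F^k$.
\item Declare $e$ off if $|\tilde a_e|\le2\theta$, on if $|\tilde a_e|\ge k-2\theta$, and gray otherwise. Let $s_e=1$ if $e$ is on and $s_e=0$ otherwise, and set $b(v,e)=\mathsf{par}(\tilde w_{v,e}+s_e\omega)$.
\end{enumerate}
The restriction of $P'$ to a block depends on $O(1)$ preparation circuits, and so on $O(k^4)$ output bits. Each label uses $O(k^2)$ blocks. This completes the first property.

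\emph{Damaged positions.} Let $\tilde o$ be a $p$-corruption of $o$. Given the true outcomes of step 1, the state after step 2 is $P'R'$ applied to the ideal encoded state. Here $R'$ is the product of the operators $R$, conjugated through the CNOT gates. Its support is dilute by Lemma~\ref{lem:prep} and Corollary~\ref{cor:dilute}.

Define \emph{reference outcomes} for step 3 by flipping the true outcomes whose observables anticommute with $P'R'$. These are possible outcomes for the ideal encoded state, so they solve the linear system of each block. The string that the decoder rounds to a solution differs from them only at flipped positions and in the support of $R'$. This is a dilute set.

Consider the clusters of Fact~\ref{fct:clusters}, taken between the reference outcomes and the decoded solutions. Call a connected solution in a block \emph{harmful} if the logical outcome, or the pair $(\xi,\zeta)$, is nonzero on it. We assign shadows in $E\times[k]$ as follows.
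\begin{itemize}
\item A harmful solution in the port $(v,e,j)$ has shadow $\{(e,j)\}$.
\item A harmful solution in any other block of a group belonging to $e$ has shadow $\{e\}\times[k]$. Such a solution has size at least $k$.
\end{itemize}
Fix $(e,j)$ and a size $h$. A solution of the first kind with $(e,j)$ in its shadow contains one of $O(h)$ positions, by Lemma~\ref{lem:release}. A solution of the second kind contains one of $O(k^4)\le O(h^4)$ positions. By Fact~\ref{fct:animals}, there are $2^{O(h)}$ of either kind. So Lemma~\ref{lem:shadow} shows that the union of the shadows of the harmful clusters is dilute.

Call $(e,j)$ \emph{damaged} if it lies in this union, if $a_{e,j}$ is flipped, or if the corner of some port $(v,e,j)$ is flipped or lies in the support of $R'$. The damaged set is dilute by Corollary~\ref{cor:dilute}. We choose $p_1$ so that it is $\eta$-local stochastic for $\eta=2^{-1000(3t+11)}$. An edge $e$ is \emph{spoiled} if more than $\theta$ of the positions $(e,j)$ are damaged. By a union bound over the damaged subsets, the spoiled edges form a local stochastic set of rate $2^k\eta^\theta=L^{-3t-10}$.

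\emph{Correctness.} If $e$ is not spoiled, then $|\tilde a_e+a_e|\le\theta$. So $e$ is on if it is full, and off if it is not loud.

Now let $v$ be a vertex with no spoiled edge and no gray edge, at which an even number $q$ of edges are on. No block of its network other than a port has a harmful cluster, since such a cluster would spoil an edge at $v$. The decoded logical outcomes are therefore the reference ones. By Lemmas~\ref{lem:cat} and~\ref{lem:release}, the corners at $v$ hold $\ket{\Psi_m}$ up to a Pauli operator, and the decoder computes that operator correctly at every undamaged position. Hence there is a possible outcome $w^*$ of measuring $\ket{\Psi_m}$ in the bases $(a_{e,j})$ that agrees with $(\tilde w_{v,e})_e$ at all undamaged positions.

Change the basis of each qubit $(e,j)$ to $s_e$. This does not affect the joint distribution of the outcomes at the positions where $a_{e,j}=s_e$. So there is a possible outcome $(w_e)_e$ in the new bases that agrees with $w^*$ at those positions. In each register, at most $\theta$ positions are damaged and at most $2\theta$ have $\tilde a_{e,j}\ne s_e$. Thus $|\tilde w_{v,e}+w_e|\le3\theta$. By Lemma~\ref{lem:game} and \eqref{eq:par},
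\[
\sum_{e\ni v}b(v,e)\equiv\sum_{e\ni v}|w_e+s_e\omega|\equiv q/2\pmod2,
\]
so $v$ is not violated.
\end{proof}

\appendix

\section{Missing Proofs in Section~\ref{sec:lemmas}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:hypergraph}]
Let $g=20(2t+6)$ and $C_0=2g+1$, so that $|V|\ge2r(rL)^{2g}$. We add edges one at a time, and we measure distance in the bipartite incidence graph of vertices and edges. While all degrees are at most $L$, at most $(rL)^{2g}$ vertices lie at distance less than $4g$ from a given vertex.

As long as at least half of the vertices have degree less than $L$, we can therefore greedily choose $r$ of them at pairwise distance at least $4g$, and add them as an edge. This creates no cycle of length at most $4g$ in the incidence graph. When the process stops, more than half of the vertices have degree $L$, so $|E|\ge L|V|/(2r)$.

Suppose that a set $S$ violates \eqref{eq:sparse}. From any vertex of $S$ there are at least $(\tau-1)^g$ non-backtracking walks of length $2g$ in the incidence graph that visit no vertex outside $S$. Their endpoints are distinct, since the girth exceeds $4g$. Hence $|S|\ge(\tau-1)^g\ge L^{g/20}>\Delta$, a contradiction.
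\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $B$ be the set of words of odd weight at most $k/100$. The entropy bound gives $|B|\le2^{k/10}$. Starting from $\Ccal=\{0\}$, we grow a self-orthogonal code while maintaining $(\one+\Ccal)\cap B=\emptyset$.

Suppose that $\dim\Ccal=j\le k/4$ and that $B'=B\cap\Ccal^\perp$ is nonempty. Choose $c$ uniformly from $(\Ccal+\langle\one\rangle)^\perp$, which has dimension $k-j-1$. Then $c$ has even weight, so $\Ccal+\langle c\rangle$ is self-orthogonal.

No word of $B'$ lies in $\Ccal+\langle\one\rangle$, so each is orthogonal to $c$ with probability $1/2$. By Markov's inequality, with probability at least $1/4$, at most two thirds of $B'$ are orthogonal to $c$. Adding $c$ breaks the invariant only if $c\in\one+\Ccal+B$, which has probability at most $2^{k/10+2j+1-k}<1/4$. So some $c$ keeps the invariant and shrinks $B'$ by a factor of $2/3$, and we find it by exhaustive search. Since $(2/3)^{\lfloor k/4\rfloor}2^{k/10}<1$, the set $B'$ becomes empty within $k/4$ steps.
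\end{proof}

\section{Missing Proofs in Section~\ref{sec:upper}}\label{app:gadgets}

\begin{proof}[Proof of Lemma~\ref{lem:prep}]
We treat $\ket{\bar+}$. For $\ket{\bar0}$, exchange $H_X$ and $H_Z$, and finish with a Hadamard gate on each qubit of the block.

Use the parity network with variables $x_0,\ldots,x_N\in\F^N$ and $g_1,\ldots,g_N$, where $g_i$ has one coordinate for each row of $H_X$. The ports are $x_N$. The rows, with the names of their outcomes, are
\[
\sigma_i=H_Zx_i\quad(0\le i\le N),\qquad\mu_i=x_{i-1}+x_i+H_X^\top g_i\quad(1\le i\le N).
\]
Let $\alpha_i$ and $\gamma_i$ be the outcomes of measuring $x_{i-1}$ and $g_i$ in the $X$ basis, and put $\gamma_0=0$. We claim that the true outcomes solve the bounded system
\begin{equation}\label{eq:detectors}
\sigma_i=\sigma_{i-1}+H_Z\mu_i,\qquad\gamma_i=\gamma_{i-1}+H_X\alpha_i\qquad(1\le i\le N).
\end{equation}
The first family of equations follows from $H_ZH_X^\top=0$. Given these, the terms of \eqref{eq:network} correspond to an arbitrary $x_N$ with $H_Zx_N=\sigma_N$ and arbitrary $g_1,\ldots,g_N$. Up to a constant, the exponent of $-1$ in such a term is
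\[
\Big(\sum_i\alpha_i\Big)\cdot x_N+\sum_ig_i\cdot\Big(\gamma_i+H_X\sum_{i'\le i}\alpha_{i'}\Big).
\]
Summing over the $g_i$ gives the second family of equations. It also shows that the block is in the state $X^\xi Z^\zeta\ket{\bar+}$, where $\zeta=\sum_i\alpha_i$ and $\xi$ is any vector with $H_Z\xi=\sigma_N$. The rule computes $P$ by the same formula from a solution of \eqref{eq:detectors} nearest to the reported outcomes. A suitable $\xi$ always exists because $H_Z$ has full row rank.

By linearity, we may take $R$ to be a product of operators $X^{\xi'}Z^{\zeta'}$, one for each cluster $S=(\sigma',\mu',\alpha',\gamma')$. For each cluster we need
\[
H_Z\xi'=\sigma'_N,\qquad\zeta'\equiv\sum_i\alpha'_i\quad\text{modulo the row space of $H_Z$}.
\]
Call a connected solution $S$ \emph{relevant} if $|S|\ge k$, or $\sigma'_N\ne0$, or $\gamma'_N\ne0$. If $S$ is not relevant, then $\sum_i\alpha'_i$ has weight less than $k$ and lies in $\ker H_X$, so we may take $\xi'=\zeta'=0$.

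Now let $S$ be relevant. If $|S|>N$, let its shadow be the whole block. Otherwise, let its shadow be the union of the supports of all $\mu'_i$ and $\alpha'_i$. In the latter case one of the $N+1$ vectors $\sigma'_i$ vanishes, say $\sigma'_{i_0}$, and we may take $\xi'=\sum_{i>i_0}\mu'_i$ and $\zeta'=\sum_i\alpha'_i$. In both cases the operator of $S$ is supported in its shadow, which has size at most $|S|$.

It remains to count the relevant solutions of size $h$ whose shadow contains a given qubit $j$. If $h\ge k$, such a solution contains one of the $O(k^4)\le O(h^4)$ outcomes of this circuit. If $h<k$, it contains a coordinate with index $N$, and the indices of adjacent coordinates differ by at most one. So it contains the $j$-th coordinate of some $\mu_i$ or $\alpha_i$ with $i\ge N-h$. In either case Fact~\ref{fct:animals} gives $2^{O(h)}$ possibilities. The lemma now follows from Fact~\ref{fct:clusters} and Lemma~\ref{lem:shadow}, applied to all the circuits at once.
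\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:release}]
The qubits of the surface code are the edges of the grid on $\{0,\ldots,k\}\times\{0,\ldots,k-1\}$, with the vertical edges on the left and right sides removed. The rows of $H_X$ are the stars of the vertices $(i,j)$ with $1\le i\le k-1$. The rows of $H_Z$ are the boundaries of the unit squares. The logical operator $\bar Z$ is supported on the bottom row, and $\bar X$ on the edges that touch the left side. These supports share only the edge from $(0,0)$ to $(1,0)$, which we take as the corner.

Let $\Theta=\{(i,j):i>j\}$. Measure the edges with both ends in $\Theta$ in the $Z$ basis, and all other edges except the corner in the $X$ basis. The linear system consists of the squares $[i,i+1]\times[j,j+1]$ with $i>j+1$, whose edges are all measured in $Z$, and the stars of the vertices $(i,j)$ with $1\le i\le j$, whose edges are all measured in $X$. These are stabilizers, so the outcomes solve the system.

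Apart from the corner, the support of $\bar Z$ is measured in $Z$ and the support of $\bar X$ is measured in $X$. Let $\xi$ and $\zeta$ be the respective parities of these outcomes. For fixed outcomes, the induced linear map $T$ from the logical qubit to the corner satisfies $T\bar Z=(-1)^\xi ZT$ and $T\bar X=(-1)^\zeta XT$. It is therefore a multiple of $X^\xi Z^\zeta$. This proves the first statement, also when the logical qubit is entangled with other qubits.

For the second statement, let $S$ be a connected solution of size $h$. Suppose first that $\xi(S)=1$. Then $S$ contains a bottom edge from $(i,0)$ to $(i+1,0)$, and we claim that $i\le2h$. Otherwise, by connectivity, the midpoint of every edge of $S$ has first coordinate greater than $h+1$ and second coordinate less than $h$. All unit squares of the rectangle $[h+1,k]\times[0,h]$ belong to the system, so $S$ has even intersection with the boundary of this rectangle. That intersection is exactly the set of bottom edges of $S$, which contradicts $\xi(S)=1$.

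Suppose now that $\zeta(S)=1$. As a subgraph of the grid, $S$ is connected and has an odd number of odd-degree vertices on the left side. It must have another vertex of odd degree, and by the equations this vertex lies in $\Theta$. The distance from $(0,j)$ to $\Theta$ is $j+1$. So $S$ contains the edge at $(0,j)$ for some $j<h$.
\end{proof}

\end{document}
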